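\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}

\title{Metric removability of sets with small components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75; Secondary 28A78, 51F30, 54F45}
\keywords{Intrinsic metric, removable set, quasiconvex set, Hausdorff measure, integral-geometric measure}

\begin{document}

\begin{abstract}
We prove that a set of finite Hausdorff measure of codimension 1 in $\R^n$, not necessarily closed or measurable, is metrically removable if each of its connected components has measure zero. Finite Hausdorff measure can be replaced by integrability of the number of intersections with lines in $n$ independent directions. In the plane we also obtain a sharp estimate for the intrinsic metric in the complement of an arbitrary set. The integrability condition is optimal. In particular, a compact totally disconnected set of $\sigma$-finite measure need not be removable, which answers a question of Lu\v{c}i\'c, Pasqualetto and Rajala.
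\end{abstract}

\maketitle

\section{Introduction}

A basic question about an obstacle in Euclidean space is whether it makes any distance longer. Kalmykov, Kovalev and Rajala~\cite{KKR} gave a name to the obstacles that do not.

\begin{definition}
A set $E\subset\R^n$ is \emph{metrically removable} if for all $a,b\in\R^n$ and $\epsilon>0$ there is a curve from $a$ to $b$, of length at most $|a-b|+\epsilon$, which meets $E$ at no point other than $a$ or $b$.
\end{definition}

In response to a question of Hakobyan and Herron~\cite{HH}, they proved that every closed, totally disconnected set $E\subset\R^n$, $n\ge2$, with $\Hm^{n-1}(E)<\infty$ is metrically removable~\cite[Theorem~1.3]{KKR}. Lu\v{c}i\'c, Pasqualetto and Rajala~\cite[Theorem~1.1]{LPR} strengthened the planar case: in a domain whose boundary has finite length, the intrinsic distance exceeds the Euclidean one by at most the total length of the nondegenerate boundary components. Under the name \emph{null permeability}, the same notion was studied in~\cite{LRST}, where it is verified for sets of Hausdorff dimension less than $n-1$ and for sets of Nagata dimension at most $n-2$.

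\begin{question}\label{Q}
How far can the three hypotheses of \cite[Theorem~1.3]{KKR} be relaxed? In particular, is $\sigma$-finite measure enough?
\end{question}

The second part was raised, for planar domains, in~\cite{LPR}. We first remove closedness and weaken total disconnectedness.

\begin{theorem}\label{thmH}
Let $n\ge2$ and let $E\subset\R^n$ be any set with $\Hm^{n-1}(E)<\infty$. If every connected component of $E$ has $\Hm^{n-1}$ measure zero, then $E$ is metrically removable.
\end{theorem}

The hypothesis on the measure can be weakened too. For a unit vector $v$ and a Borel set $B\subset\R^n$ let
\[
N_v(B,y)=\#\bigl(B\cap(y+\R v)\bigr),\qquad \mu_v(B)=\int_{v^\perp}N_v(B,y)\,dy .
\]
For an arbitrary set $E$, let $\mu_v(E)$ be the infimum of $\mu_v(B)$ over Borel sets $B\supset E$. Since $\mu_v\le\Hm^{n-1}$, Theorem~\ref{thmH} is a special case of our main result.

\begin{theorem}\label{thmMain}
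Let $n\ge2$, let $E\subset\R^n$, and let $v_1,\dots,v_n$ be linearly independent unit vectors. Suppose that for each $i$ we have $\mu_{v_i}(E)<\infty$, and $\mu_{v_i}(C)=0$ for every component $C$ of $E$. Then $E$ is metrically removable.
\end{theorem}

This covers every totally disconnected set of finite integral-geometric measure $\mathcal I^{n-1}$. It also covers the products $A^n$ with $\Hm^1(A)=0$, which may have Hausdorff dimension $n$ and which, for closed $A$, were treated separately in~\cite[Corollary~3.4]{KKR}.

In the plane we prove a quantitative version, which extends the estimate of~\cite{LPR} quoted above. Write $\rho_{E^c}$ for the intrinsic metric of the complement of $E$, and $E_+$ for the union of the components of $E$ that have more than one point.

\begin{theorem}\label{thmPlane}
Let $E\subset\R^2$, and suppose that $a$ and $b$ belong to a continuum disjoint from $E$. If $\mu_v(E)<\infty$ for two linearly independent vectors $v$, then
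\begin{equation}\label{sharp}
\rho_{E^c}(a,b)\le|a-b|+\Hm^1(E_+).
\end{equation}
With no assumption on the size of $E$, we have $\rho_{E^c}(a,b)\le|a-b|+\mathcal I^1(E)$.
\end{theorem}

Both inequalities are sharp when $E$ is a line segment. Our last result marks the limits of Theorem~\ref{thmMain}.

\begin{theorem}\label{thmEx}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $n\ge2$, and let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(0)=0$ and $\liminf_{t\to\infty}\Phi(t)/t=0$. There is a compact totally disconnected set $E\subset\R^n$ of $\sigma$-finite $\Hm^{n-1}$ measure such that $E^c$ is not quasiconvex, $N_v(E,\cdot)$ is finite almost everywhere for each $v$, and
\[
\sup_v\int_{v^\perp}\Phi(N_v(E,y))\,dy<\infty .
\]
\item For each $n\ge3$ there is a compact set $E\subset\R^n$ of topological dimension $1$ such that $\Hm^{n-1}(E)<\infty$ and $E^c$ is not quasiconvex.
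\end{enumerate}
\end{theorem}

Part (a) answers the second part of Question~\ref{Q} negatively. It also shows that no weaker integrability of $N_v$ would do in Theorem~\ref{thmMain}. Part (b) shows that the hypothesis on components cannot be replaced by the requirement that $E$ separate no domain.

The argument of~\cite{KKR} rests on the Painlev\'e length of compact sets. In its place we use shortcuts along horizontal and vertical lines, which turn a continuum into a rectifiable curve (\S\ref{secEstimates}). The continuum is found in~\S\ref{secPlane}, where Theorem~\ref{thmPlane} is also proved. Theorem~\ref{thmMain} is proved in~\S\ref{secMain} and Theorem~\ref{thmEx} in~\S\ref{secExamples}. Section~\ref{secRemarks} contains remarks and questions.

\section{Notation and definitions}

The length of a curve $\gamma$ is $\ell(\gamma)$, and we use the same letter for a curve and its image. For $a,b\in A$, the infimum of the lengths of curves joining $a$ to $b$ in $A$ is $\rho_A(a,b)$. The set $A$ is \emph{quasiconvex} if $\rho_A(a,b)\le M|a-b|$ for some constant $M$ and all $a,b\in A$. A \emph{continuum} is a compact connected set. A set is \emph{totally disconnected} if its components are points. Squares and rectangles have sides parallel to the axes.

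Lebesgue outer measure is written $|A|$. The Hausdorff measure $\Hm^k$ and content $\Hm^k_\infty$ are normalized to agree with it on $\R^k$.

For a Borel set $B$ the function $N_v(B,\cdot)$ is measurable, and $\mu_v(B)\le\Hm^{n-1}(B)$; see~\cite[2.10.10, 2.10.11]{Federer}. We use the following consequences of the definition.
\begin{itemize}
\item $\mu_v$ is a Borel regular outer measure, and $\mu_v(A)$ is at least the outer measure of the projection of $A$ to $v^\perp$.
\item If $\mu_v(E)<\infty$, then $|E|=0$ and there is a Borel set $B\supset E$ with $\mu_v(B)=\mu_v(E)$. For any such $B$ we have $\mu_v(B\cap X)=\mu_v(E\cap X)$ for all Borel sets $X$.
\item Order each line $y+\R v$ by $v$. On the set where $j\le N_v(B,y)<\infty$, the $j$th point of $B\cap(y+\R v)$ is a measurable function of $y$. This follows from the measurability of $N_v(B\cap H,\cdot)$ for half-spaces $H$.
\item If a linear isomorphism $T$ sends $v$ to $e_i$, then $\mu_{e_i}(TA)$ is a constant multiple of $\mu_v(A)$.
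\end{itemize}
In the plane we put $\mu=\mu_{e_1}+\mu_{e_2}$.

The integral-geometric measure $\mathcal I^{n-1}$ is the Borel regular measure given on Borel sets by $c_n\int_{S^{n-1}}\mu_v\,dv$. The constant is such that $\mathcal I^{n-1}=\Hm^{n-1}$ on countably $(n-1)$-rectifiable sets~\cite[2.10.15, 3.2.26]{Federer}. If $\mathcal I^{n-1}(E)<\infty$, then $\mu_v(E)<\infty$ for almost every $v$.

\section{Basic properties of metrically removable sets}

By~\cite[Lemma~3.1]{KKR}, a set $E$ is metrically removable if and only if it has empty interior and $\rho_{E^c}(a,b)=|a-b|$ for all $a,b\in E^c$. The next lemma will let us discard multiplicative constants.

\begin{lemma}\label{splice}
Let $E\subset\R^n$ and let $\gamma\colon[0,1]\to\R^n$ be a Lipschitz curve with endpoints $a,b\notin E$ and $|\gamma^{-1}(E)|=0$. Suppose that $\rho_{E^c}(\gamma(s),\gamma(t))\le M|s-t|$ whenever $\gamma(s),\gamma(t)\notin E$. Then $\rho_{E^c}(a,b)\le\ell(\gamma)$.
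\end{lemma}

\begin{proof}
Increase $M$ so that $\gamma$ is $M$-Lipschitz and the assumed inequality is strict for $s\ne t$. Let $O$ be open with $\gamma^{-1}(E)\subset O\subset(0,1)$. On the closure of each component of $O$, replace $\gamma$ by an $M$-Lipschitz curve in $E^c$ with the same endpoints. The new curve is $M$-Lipschitz and avoids $E$. Its derivative equals $\gamma'$ almost everywhere outside $O$, so its length is at most $\ell(\gamma)+M|O|$. Finally, $|O|$ can be taken arbitrarily small.
\end{proof}

For closed sets, the following is~\cite[Proposition~3.3]{KKR}.

\begin{proposition}\label{qc}
If $E\subset\R^n$, $|E|=0$, and $E^c$ is quasiconvex, then $E$ is metrically removable.
\end{proposition}

\begin{proof}
Let $a,b\in E^c$ be distinct. For almost every $h\in\R^n$ the segment $[a+h,b+h]$ has endpoints outside $E$ and meets $E$ in a set of zero length. Lemma~\ref{splice} gives $\rho_{E^c}(a+h,b+h)=|a-b|$. Hence $\rho_{E^c}(a,b)\le|a-b|+2M|h|$, where $M$ is the quasiconvexity constant. Let $h\to0$.
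\end{proof}

\section{Estimates for the intrinsic metric}\label{secEstimates}

The basic length estimate is the following.

\begin{proposition}\label{length}
Let $Q\subset\R^2$ be a closed square of side $D$, let $A\subset Q$ satisfy $\mu(A)<\infty$, and let $K\subset Q\setminus A$ be a continuum. Then any two points of $K$ are joined in $Q\setminus A$ by a curve of length at most $6D+2\mu(A)$.
\end{proposition}

For a piecewise affine curve $\gamma=(\gamma_1,\gamma_2)$ put $V_i(\gamma)=\int|\gamma_i'|$. Let $L_y=\R\times\{y\}$. Given $U\subset U'\subset\R^2$ and $\Lambda\ge0$, write $U\prec_\Lambda U'$ if there is a function $g\ge0$ with $\int_\R g\le\Lambda$ such that, for almost every $y$, the set $U\cap L_y$ is covered by at most $g(y)$ intervals contained in $U'\cap L_y$. Degenerate intervals are allowed.

\begin{lemma}\label{shortcut}
Suppose $U\prec_\Lambda U'$. For every piecewise affine curve $\gamma$ in $U$ and every $\epsilon>0$ there is a piecewise affine curve $\sigma$ in $U'$ with the same endpoints such that $V_1(\sigma)\le V_1(\gamma)$ and $V_2(\sigma)\le\Lambda+\epsilon$.
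\end{lemma}

\begin{proof}
Let $\mathcal G$ be the class of piecewise affine curves $\sigma\colon[0,1]\to U'$ with the same endpoints as $\gamma$ such that $V_1(\sigma)\le V_1(\gamma)$ and $\sigma\setminus U$ lies in finitely many horizontal lines. It contains $\gamma$. Choose $\sigma\in\mathcal G$ with $V_2(\sigma)<\inf_{\mathcal G}V_2+\epsilon/2$, and put $d\nu=|\sigma_2'|\,dt$.

Call an interval $(s,t)$ \emph{superfluous} if $\sigma_2(s)=\sigma_2(t)$ and $[\sigma(s),\sigma(t)]\subset U'$. Making $\sigma$ affine on finitely many disjoint superfluous intervals gives a member of $\mathcal G$ and lowers $V_2$ by the $\nu$-measure of their union. That measure is therefore less than $\epsilon/2$. Any finite family of intervals contains two subfamilies, each consisting of disjoint intervals, which together have the same union. By inner regularity, the union $O$ of all superfluous intervals satisfies $\nu(O)\le\epsilon$.

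For almost every $y$, we have $\sigma\cap L_y\subset U$, the $g(y)$ covering intervals exist, and $y$ is not the value of $\sigma_2$ at an endpoint of a component of $O$. Fix such a $y$. If $s<t$ and $\sigma(s),\sigma(t)$ lie in the same covering interval, then $(s,t)\subset O$, and hence $t\in O$. So at most $g(y)$ parameters $t\notin O$ satisfy $\sigma_2(t)=y$. Integrating in $y$ gives $\nu([0,1]\setminus O)\le\Lambda$.
\end{proof}

The next lemma provides a compact set, disjoint from the obstacle, near which all shortcuts can be made.

\begin{lemma}\label{saturate}
Let $Q=[0,D]^2$, let $B\subset Q$ be a Borel set with $\mu_{e_1}(B)<\infty$, and put $\Lambda=2D+2\mu_{e_1}(B)$. For every compact set $K\subset Q\setminus B$ there is a compact set $K'$ with $K\subset K'\subset Q\setminus B$ and the following property. For each relatively open set $U'\subset Q$ containing $K'$, there is a relatively open set $U\subset Q$ containing $K$ such that $U\prec_\Lambda U'$.
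\end{lemma}

\begin{proof}
Let $N(y)=\#(B\cap L_y)$. By Lusin's theorem there are disjoint compact sets $F_0,F_1,\ldots$ covering almost all of $[0,D]$, with $|F_k|\le4^{-k}D$, such that on each $F_k$ the function $N$ is finite and locally constant and the points of $B\cap L_y$, listed from left to right, depend continuously on $y$.

Let $\mathcal S_k$ be the family of closed horizontal segments in $Q\setminus B$, possibly degenerate, with height in $F_k$ and length at most $2^{-k}D$. Put $\mathcal S=\bigcup_k\mathcal S_k$. Define $K'$ as the union of $K$ and all segments of $\mathcal S$ with both endpoints in $K$.

We claim that if $z_m\in[p_m,q_m]\in\mathcal S$ and the distances from $p_m$ and $q_m$ to $K$ tend to zero, then a subsequence of $z_m$ converges to a point of $K'$. We may assume that $p_m\to p\in K$, $q_m\to q\in K$ and $z_m\to z\in[p,q]$. If $p=q$, then $z\in K$. Otherwise the lengths are bounded below, so we may assume that all the segments belong to one $\mathcal S_k$. A point of $B$ on $[p,q]$ would lie strictly between $p$ and $q$. By the continuity on $F_k$, the segment $[p_m,q_m]$ would then meet $B$ for large $m$. Thus $[p,q]\in\mathcal S_k$ and $z\in K'$.

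The claim shows that $K'$ is compact. It also shows that, given $U'$, a small enough neighborhood $U\subset U'$ of $K$ in $Q$ has the property that every segment of $\mathcal S$ with endpoints in $U$ lies in $U'$.

For $y\in F_k$, the set $(Q\cap L_y)\setminus B$ is a union of at most $N(y)+2^k$ intervals $J$ of length at most $2^{-k}D$. The convex hull of each $J\cap U$ lies in $U'$. These hulls, together with the points of $U\cap B\cap L_y$, cover $U\cap L_y$. So we can take $g=2N+2^k$ on $F_k$ and $g=0$ elsewhere, and then $\int g\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{length}]
Choose a Borel set $B$ with $A\subset B\subset Q\setminus K$ and $\mu(B)=\mu(A)$. Apply Lemma~\ref{saturate} to $K$ to get $K'$. Then apply it to $K'$, with the coordinates interchanged, to get $K''\subset Q\setminus B$.

Let $U''$ be a relatively open neighborhood of $K''$ in $Q$, and let $U'\supset K'$ and $U\supset K$ be the corresponding sets. Since $K$ is connected, two given points of $K$ are joined by a piecewise affine curve in $U$. Lemma~\ref{shortcut} with $\epsilon=D$ replaces it by a curve in $U'$ with $V_2\le3D+2\mu_{e_1}(B)$. The same lemma with the coordinates interchanged gives a curve in $U''$ which in addition has $V_1\le3D+2\mu_{e_2}(B)$. Its length is at most $6D+2\mu(A)$.

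Let $U''$ shrink to $K''$. The Arzel\`a--Ascoli theorem yields a curve in $K''$ with the same endpoints and the same bound on its length.
\end{proof}

\section{Components of planar sets}\label{secPlane}

Suppose that $E\subset\R^2$ is bounded and $\mu(E)<\infty$. Almost every horizontal or vertical line meets $E$ in a finite set. Covering $E$ by finitely many rectangles at each scale, we obtain a sequence $\mathcal R$ of open rectangles such that their diameters tend to zero, $E\cap\partial R$ is finite for each $R\in\mathcal R$, and each point of $E$ lies in arbitrarily small members of $\mathcal R$.

A subset of $E$ is \emph{clopen} if it is open and closed relative to $E$. Statements like the next one are familiar in the theory of regular and hereditarily locally connected spaces; compare~\cite{Fremlin,NT}. We include a proof.

\begin{lemma}\label{clopen}
Let $E\subset\R^2$ be bounded with $\mu(E)<\infty$. If $C$ is a component of $E$ and $O\supset C$ is open, then there is a clopen set $U$ with $C\subset U\subset O$.
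\end{lemma}

\begin{proof}
Let $P$ be the intersection of all clopen sets containing $C$. Consider a nonempty relatively closed set $A\subset P$ and an open set $O$ with $O\cap P=A$. For each $R\in\mathcal R$ that meets $A$ and satisfies $\overline R\subset O$, choose a clopen set $H_R\supset P$ that misses the finite set $(E\cap\partial R)\setminus P$. Let $U$ be the union of the sets $R\cap H_R$. Then $U$ is open in $E$ and $A\subset U\subset O$.

To see that $U$ is closed in $E$, let $z_m\in U$ converge to $z\in E$. If infinitely many $z_m$ lie in one set $R\cap H_R$, then $z\in\overline R\cap H_R$. So either $z\in R\cap H_R$, or $z\in P\cap\partial R\subset A$. Otherwise the $z_m$ lie in rectangles that meet $A$ and have diameters tending to zero, so $z\in E\cap\overline A=A$. In all cases $z\in U$.

A clopen set that meets $P$ contains $C$, and hence contains $P$. Thus $P\subset O$ and $A=P$. This shows that $P$ is connected, so $P=C$. The construction with $A=C$ now gives the required set.
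\end{proof}

\begin{lemma}\label{continuum}
Let $E\subset\R^2$ be bounded with $\mu(E)<\infty$. Let $\sigma$ be a curve disjoint from $E_+$ with endpoints $a,b\notin E$, and let $W\supset\sigma$ be open. Then some continuum in $W\setminus E$ contains $a$ and $b$.
\end{lemma}

\begin{proof}
Let $2R$ denote the concentric double of $R$. List as $R_1,R_2,\ldots$ the members of $\mathcal R$ that meet $\sigma\cap E$ and satisfy $\overline{2R}\subset W\setminus\{a,b\}$. They cover $\sigma\cap E$.

Fix $i$, and consider the finitely many points $z\in E\cap\partial R_i$. If $z\in\sigma$, then $\{z\}$ is a component of $E$, so Lemma~\ref{clopen} gives a clopen set $U_z\ni z$ inside $2R_i$. If $z\notin\sigma$, the component of $z$ misses $\sigma$, so there is a clopen set $U_z\ni z$ that misses $\sigma$. Put
\[
A_i=\Bigl((E\cap R_i)\cup\bigcup_{z\in\sigma}U_z\Bigr)\setminus\bigcup_{z\notin\sigma}U_z .
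\]
Replacing $R_i$ by $\overline{R_i}$ does not change this set, so it is clopen. Also $\sigma\cap E\cap R_i\subset A_i\subset2R_i$. With the convention $\dist(x,\emptyset)=\infty$, the open set
\[
G_i=\{x\in2R_i\colon\dist(x,A_i)<\dist(x,E\setminus A_i)\}
\]
satisfies $E\cap G_i=E\cap\overline{G_i}=A_i$. Therefore the sets $D_i=G_i\setminus\bigcup_{j<i}\overline{G_j}$ are open and disjoint, cover $\sigma\cap E$, and have boundaries disjoint from $E$. Let
\[
Z=\Bigl(\sigma\cup\bigcup_i\overline{D_i}\Bigr)\setminus\bigcup_iD_i .
\]
This set is compact, because the rectangles $2R_i$ meet $\sigma$ and their diameters tend to zero. It lies in $W\setminus E$, and it contains $a$, $b$ and every $\partial D_i$.

Points in different components of a compact planar set are separated by a Jordan curve in its complement~\cite[Chapter~VI]{Newman}. Suppose that a Jordan curve $J\subset Z^c$ separates $a$ from $b$. Then $J$ meets $\sigma$, and so meets some $D_i$. Since $J$ misses $\partial D_i$, we get $J\subset2R_i$. This is impossible, because $a$ and $b$ lie in the connected set $(2R_i)^c$. Hence $a$ and $b$ lie in the same component of $Z$.
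\end{proof}

\begin{proposition}\label{detour}
Let $E\subset\R^2$ satisfy $\mu(E)<\infty$. If $\sigma$ is a rectifiable curve disjoint from $E_+$ with endpoints $a,b\notin E$, then $\rho_{E^c}(a,b)\le50\,\ell(\sigma)$.
\end{proposition}

\begin{proof}
We may assume $\lambda=\ell(\sigma)>0$. Divide $\sigma$ into $m$ pieces of equal length. Let $W$ be the union of the $m$ open squares of side $4\lambda/m$ centered at their initial points. Then $\sigma\subset W$ and $\mu(\partial W)\le16\lambda$. Since $\mu(E\cap\sigma)\le2\lambda$, we can fix $m$ so large that $\mu(E\cap W)\le3\lambda$ and $\overline W$ lies in a square of side $2\lambda$.

Lemma~\ref{continuum}, applied to $E\cap W$, gives a continuum in $W\setminus E$ containing $a$ and $b$. Proposition~\ref{length} with $A=(E\cap W)\cup\partial W$ gives a curve from $a$ to $b$ that avoids $A$ and has length at most $12\lambda+38\lambda$. This curve cannot leave $W$, so it avoids $E$.
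\end{proof}

For Theorem~\ref{thmPlane} we need one more lemma. Its proof is the classical argument for connected sets of finite length, with $\mu$ in place of $\Hm^1$.

\begin{lemma}\label{rect}
If $E\subset\R^2$ and $\mu(E)<\infty$, then $E_+$ is covered by countably many rectifiable curves.
\end{lemma}

\begin{proof}
Let $Q(x,r)$ be the open square with center $x$ and side $2r$. Let $C$ be a nondegenerate component, and let $r$ be so small that no square $Q(x,r)$ contains $C$. For $x\in C$ and $0<t<r$, the set $C$ meets $\partial Q(x,t)$. Projecting to the axes gives $\mu(C\cap Q(x,r))\ge r$. Components are disjoint and closed in $E$, so only countably many are nondegenerate.

A maximal disjoint family of squares $Q(x,r)$ centered on $C$ has at most $\mu(E)/r$ members, and their doubles cover $C$. Since $C$ is connected, the centers are the vertices of a tree with edges of length at most $6r$. Traversing each edge twice gives a curve of length at most $12\mu(E)$ that passes within $3r$ of every point of $C$. A subsequential limit of these curves as $r\to0$ contains $C$.
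\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPlane}]
After a linear change of variables, Proposition~\ref{detour} (with some constant in place of $50$) and Lemma~\ref{rect} apply to $E$. Assume $a\ne b$ and $\Hm^1(E_+)<\infty$. Let $K\subset E^c$ be the given continuum, let $B\supset E$ be a Borel set of zero area, and fix $\epsilon>0$.

By Lemma~\ref{rect}, all of $E_+$ except an $\Hm^1$-null set lies on countably many $C^1$ arcs. By outer regularity, the part on these arcs is covered by countably many compact subarcs of total length less than $\Hm^1(E_+)+\epsilon/2$, each shorter than its distance to $K$. The convex hull of such a subarc misses $K$, and its perimeter is at most twice the length of the subarc. Cover the null set by closed squares that miss $K$ and have small total perimeter. Enlarging all these convex sets slightly, we obtain open convex polygons $P_1,P_2,\ldots$ such that
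\[
E_+\subset\bigcup_iP_i,\qquad K\cap\overline{P_i}=\emptyset,\qquad\sum_i\ell(\partial P_i)\le2\Hm^1(E_+)+2\epsilon .
\]
Successive small generic translations ensure that $\Hm^1(B\cap\partial P_i)=0$, that no vertex of one polygon lies on the boundary of another, and that no three boundaries have a common point. Choose also a curve $\gamma_0=[a,c]\cup[c,b]$ with $\Hm^1(B\cap\gamma_0)=0$ and $\ell(\gamma_0)<|a-b|+\epsilon$. Put
\[
X=\gamma_0\cup\bigcup_i\partial P_i,\qquad L=|a-b|+\Hm^1(E_+)+2\epsilon .
\]

For fixed $m$ we argue as in~\cite[Lemma~4.1]{KKR}. The boundary of $V=P_1\cup\dots\cup P_m$ consists of finitely many disjoint Jordan curves. Because of $K$, the points $a$ and $b$ lie in one component $\Omega$ of $\R^2\setminus\overline V$. Follow $\gamma_0$ until it first meets one of these curves, say $J$, and then follow the shorter arc of $J$ to the last point of $\gamma_0$ on $J$. From there $\gamma_0$ continues on the side of $J$ that contains $b$, so it reenters $\Omega$. Repeat this finitely many times and erase loops. The result is an arc $\gamma_m\subset X\setminus V$ from $a$ to $b$ with $\ell(\gamma_m)\le L$.

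Parameterize $\gamma_m$ on $[0,1]$ with constant speed. A subsequence converges uniformly to an $L$-Lipschitz curve $\gamma$, which avoids every $P_i$ and hence $E_+$. Since $\gamma_m$ is injective, every continuous $\phi\ge0$ with compact support satisfies
\[
|a-b|\int_0^1\phi(\gamma_m(t))\,dt\le\int_X\phi\,d\Hm^1 ,
\]
and this inequality passes to $\gamma$. As $\Hm^1(X)<\infty$ and $\Hm^1(B\cap X)=0$, it follows that $|\gamma^{-1}(B)|=0$. Proposition~\ref{detour}, applied to subcurves of $\gamma$, verifies the remaining hypothesis of Lemma~\ref{splice}. Hence $\rho_{E^c}(a,b)\le L$, which proves~\eqref{sharp}.

Finally, if $\mathcal I^1(E)<\infty$, then~\eqref{sharp} applies, and $\Hm^1(E_+)=\mathcal I^1(E_+)\le\mathcal I^1(E)$ by Lemma~\ref{rect}.
\end{proof}

\section{Removable sets in all dimensions}\label{secMain}

When $n\ge3$, the plane sections of $E$ need not be totally disconnected. We will show instead that each point of $E$ on a typical line can be bypassed in at least one coordinate plane through that line. Since $E$ may be nonmeasurable, we first encode its components by a Borel function.

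\begin{lemma}\label{label}
Let $E\subset\R^n$ satisfy $\mu_v(E)<\infty$, and suppose that $\mu_v(C)=0$ for every component $C$ of $E$. Then there is a Borel function $f\colon\R^n\to\R$, constant on each component of $E$, such that $\mu_v(E\cap f^{-1}(c))=0$ for all $c\in\R$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the $\sigma$-algebra of Borel sets $X$ for which $E\cap X$ is a union of components of $E$. Then $\nu(X)=\mu_v(E\cap X)$ is a finite measure on $\mathcal A$. We claim that it has no atoms.

Suppose that $X$ is an atom. Let $\mathcal F$ be the family of closed sets $F\in\mathcal A$ with $\nu(X\setminus F)=0$. By the Lindel\"of property, $F_0=\bigcap\mathcal F$ is the intersection of a countable subfamily, so $F_0\in\mathcal F$. Since $\nu(F_0)>0$, the set $E\cap F_0$ is not connected. Write it as the union of disjoint nonempty relatively closed sets $A_1$ and $A_2$. Each $A_i$ is a union of components and $E\cap\overline{A_i}=A_i$, so $\overline{A_i}\in\mathcal A$. One of these closures, say $\overline{A_1}$, meets $X$ in a set of positive $\nu$-measure. As $X$ is an atom, $\overline{A_1}\in\mathcal F$. Then $A_2\subset F_0\subset\overline{A_1}$, a contradiction.

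Consequently, for each $m$ there is a finite partition of $\R^n$ into members of $\mathcal A$ of measure at most $1/m$. List the sets of all these partitions as $X_1,X_2,\ldots$ and put $f=\sum_k3^{-k}\chi_{X_k}$. Each level set of $f$ lies in a single member of every partition.
\end{proof}

\begin{lemma}\label{level}
Let $Y\subset\R^m$ be a Borel set with $|Y|>0$. If a Borel function $g\colon Y\to\R$ takes only countably many values on each line parallel to a coordinate axis, then some level set of $g$ has positive measure.
\end{lemma}

\begin{proof}
For $y\in Y$ let $h_k(y)$ be the $k$-dimensional measure of the part of $g^{-1}(g(y))$ lying in $y+\operatorname{span}(e_1,\dots,e_k)$, with $h_0=1$. By Fubini's theorem,
\[
h_k(y)\ge\int_{\{t\colon y+te_k\in g^{-1}(g(y))\}}h_{k-1}(y+te_k)\,dt .
\]
On each line parallel to $e_k$, almost every point of $Y$ belongs to a level set that has positive length on that line. So if $h_{k-1}>0$ almost everywhere on $Y$, the same holds for $h_k$. By induction, $h_m(y)>0$ for some $y$.
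\end{proof}

\begin{lemma}\label{lines}
Suppose that $E$ satisfies the hypotheses of Theorem~\ref{thmMain} with $v_i=e_i$. Then for almost every line $L$ parallel to a given coordinate axis, $\rho_{E^c}(a,b)=|a-b|$ for all $a,b\in L\setminus E$.
\end{lemma}

\begin{proof}
Consider the lines $L_y=\{y\}\times\R$, $y\in\R^{n-1}$. Choose a Borel set $B\supset E$ with $\mu_{e_i}(B)=\mu_{e_i}(E)$ for all $i$. Let $f$ be given by Lemma~\ref{label} with $v=e_n$. Then
\begin{equation}\label{nulllevel}
\mu_{e_n}(B\cap f^{-1}(c))=0\quad\text{for all }c\in\R.
\end{equation}
For $i<n$ let $P_i(y)=L_y+\R e_i$. In such a plane $P$, write $\mu^P$ for the planar measure $\mu$ formed with the directions $e_i$ and $e_n$. By Fubini's theorem there is a Borel set $Y_0\subset\R^{n-1}$ of full measure such that, for $y\in Y_0$, the set $B\cap L_y$ is finite and $\mu^P(B\cap P)<\infty$ for each $P=P_i(y)$. Discarding a null set, we may assume that the $j$th point $x_j(y)$ of $B\cap L_y$ is a Borel function on a Borel subset of $Y_0$.

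Fix $j$ and put $g=f\circ x_j$. Let $Y$ be the set of $y$ in the domain of $g$ such that
\begin{equation}\label{bad}
\mu^P\bigl(B\cap P\cap f^{-1}(g(y))\bigr)>0\quad\text{for each }P=P_i(y),\ i<n .
\end{equation}
The set $Y$ is measurable. Indeed, for $(u,w)=(e_i,e_n)$ or $(e_n,e_i)$, the set
\[
\{(y,s)\colon(y,0)+su+tw\in B\cap f^{-1}(g(y))\text{ for some }t\in\R\}
\]
is analytic, hence Lebesgue measurable. The $i$th condition in~\eqref{bad} says that the $y$-section of one of these two sets has positive length.

In a plane $P$ with $\mu^P(B\cap P)<\infty$, only countably many level sets of $f$ meet $B\cap P$ in positive $\mu^P$-measure. Thus $g|_Y$ takes countably many values on each line parallel to an axis of $\R^{n-1}$. If $|Y|>0$, Lemma~\ref{level}, applied to a Borel subset of $Y$, makes $g$ constant on a set of positive measure. This contradicts~\eqref{nulllevel}, so $|Y|=0$.

A nondegenerate connected subset of $E\cap P$ has positive $\mu^P$-measure and lies in a level set of $f$. Since $j$ was arbitrary, the following therefore holds for almost every $y\in Y_0$: for each $x\in E\cap L_y$ there is a plane $P=P_i(y)$ with $x\notin(E\cap P)_+$. Let $\sigma\subset L_y$ be a segment centered at $x$ that contains no other point of $E$. Proposition~\ref{detour}, applied in $P$, shows that the $\rho_{E^c}$-distance between the endpoints of $\sigma$ is at most $50\,\ell(\sigma)$. The set $E\cap L_y$ is finite and the segments $\sigma$ can be arbitrarily short, so the lemma follows.
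\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Since $|E|=0$, Proposition~\ref{qc} reduces the theorem to the quasiconvexity of $E^c$. This property is invariant under linear isomorphisms, so we may assume $v_i=e_i$.

Join $x$ to $y$ by the polygonal curve that changes the coordinates one at a time, in order. For almost every pair $(x,y)\in\R^{2n}$, its vertices lie outside $E$ and its edges lie on lines satisfying the conclusion of Lemma~\ref{lines}. For these pairs,
\begin{equation}\label{ae}
\rho_{E^c}(x,y)\le\sqrt n\,|x-y| .
\end{equation}
Now let $a,b\in E^c$ be arbitrary distinct points. For $k\ge1$ choose $a_k$ and $b_k$ independently and uniformly at random in the balls of radius $2^{-k}|a-b|$ about $a$ and $b$. Almost surely, \eqref{ae} holds for all the pairs $(a_1,b_1)$, $(a_k,a_{k+1})$ and $(b_k,b_{k+1})$. Concatenating nearly shortest curves for these pairs, and adding the endpoints $a$ and $b$, gives $\rho_{E^c}(a,b)\le5\sqrt n\,|a-b|$.
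\end{proof}

\section{Nonremovable sets}\label{secExamples}

The sets in Theorem~\ref{thmEx} are made from the boundary of a cube by cutting it repeatedly and guarding each cut with a labyrinth. Forcing long detours by a maze is also the idea of the examples in~\cite{HH}. What keeps the measure small here is that each labyrinth is concentrated near a set of codimension at least two.

Let $\dist_\infty$ be the distance in the supremum norm, and put $[A]_\delta=\{x\colon\dist_\infty(x,A)\le\delta\}$. A \emph{box} in $\R^d$ is a product of compact intervals, possibly degenerate, with rational endpoints. A \emph{wall} is a finite union of boxes of dimension at most $d-1$.

Let $\tau=(j,p,q)$, where $1\le j\le d$ and $p<q$ are rational. A compact set is \emph{$\tau$-split} if it is the disjoint union of a compact subset of $\{x_j<q\}$ and a compact subset of $\{x_j>p\}$. All compact subsets of a sufficiently small neighborhood of a $\tau$-split set are $\tau$-split. A compact set that is $\tau$-split for every $\tau$ is totally disconnected.

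\begin{lemma}\label{cut}
Let $F\subset\R^d$ be a wall, $d\ge2$, and let $\tau$ be as above. There are a constant $M$ and a finite union $S\subset F$ of boxes of dimension at most $d-2$ with the following property. For every large integer $m$ there is a $\tau$-split wall $F^*$ such that, with $T=[S]_{1/m}$,
\begin{enumerate}[\rm(a)]
\item $F^*\setminus T=F\setminus T$;
\item $F^*$ is contained in a union of at most $Mm$ hyperplanes;
\item every curve in $T\setminus F^*$ from $\partial T$ to $F$ has length at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $j=d$ and write $x=(x',t)$. Choose a rational $c\in(p,q)$ that is not an endpoint of the last factor of any box of $F$. For large $m$ and $\delta=1/m$ we have $p<c-\delta<c+\delta<q$ and
\[
F\cap\{|t-c|\le\delta\}=S_0\times[c-\delta,c+\delta],
\]
where $S_0\subset\R^{d-1}$ is a fixed finite union of boxes of dimension at most $d-2$. Put $S=S_0\times\{c\}$. If $S$ is empty, take $F^*=F$. Otherwise let $\psi(x)=(\dist_\infty(x',S_0),\,t-c)$, so that $T=\psi^{-1}([0,\delta]\times[-\delta,\delta])$.

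For $1\le l\le3m+1$ put $s_l=l\delta/(3m+2)$, and define two disjoint interlocking combs
\begin{align*}
\Gamma^+&=([0,\delta]\times\{\delta\})\cup\bigcup_{l\text{ odd}}\{s_l\}\times[-\delta/2,\delta],\\
\Gamma^-&=([0,\delta]\times\{-\delta\})\cup\bigcup_{l\text{ even}}\{s_l\}\times[-\delta,\delta/2].
\end{align*}
Let $F^\pm=(F\cap\{\pm(t-c)\ge\delta\})\cup\psi^{-1}(\Gamma^\pm)$ and $F^*=F^+\cup F^-$. The compact sets $F^+\subset\{t>p\}$ and $F^-\subset\{t<q\}$ are disjoint, so $F^*$ is $\tau$-split. Property (a) is clear.

Each level set $\{x'\colon\dist_\infty(x',S_0)=s_l\}$ is a wall in $\R^{d-1}$. It lies on the boundaries of the $s_l$-neighborhoods of the boxes of $S_0$, and hence in a number of hyperplanes independent of $l$ and $m$. So $F^*$ is a wall and (b) holds.

The image under $\psi$ of a curve as in (c) runs from $\{\delta\}\times\R$ to $\{0\}\times\R$ in the rectangle $[0,\delta]\times[-\delta,\delta]$ and avoids both combs. It meets the lines $\{s_l\}\times\R$ alternately below height $-\delta/2$ and above height $\delta/2$. Thus the variation of $t$ along the curve is at least $3m\delta=3$.
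\end{proof}

Both examples follow one scheme. Let $a=0$, $b=2e_1$ and $E_1=\partial[-1,1]^n$. We will construct walls $E_k\subset\R^n$, compact sets $S_k\subset E_k$, and positive numbers $\delta_k$ with $\delta_1\le1/4$ and $\delta_{k+1}\le\delta_k/4$, such that, with $W_k=[S_k]_{2\delta_k}$,
\begin{enumerate}[(i)]
\item $E_{k+1}\subset E_k\cup[S_k]_{\delta_k}$;
\item $\Hm^{n-1}_\infty(W_k)\le2^{-k}$;
\item every curve from $a$ to $b$ of length less than $3$ meets $E_k$.
\end{enumerate}
By (i), the compact sets $[E_k]_{2\delta_k}$ decrease. In particular none of them contains $a$ or $b$. We put $E=\bigcap_k[E_k]_{2\delta_k}$.

\begin{lemma}\label{limit}
For every $k$ we have $E\subset E_k\cup\bigcup_{j\ge k}W_j$. Moreover, $\Hm^{n-1}(E\setminus\bigcup_kE_k)=0$, and $E^c$ is not quasiconvex.
\end{lemma}

\begin{proof}
Let $x\in E\setminus\bigcup_{j\ge k}W_j$, and let $j\ge k$. A nearest point of $E_{j+1}$ to $x$ is within $2\delta_{j+1}<\delta_j$ of $x$. It therefore lies outside $[S_j]_{\delta_j}$, and so in $E_j$. Hence $\dist_\infty(x,E_j)$ is nondecreasing for $j\ge k$. Since it tends to zero, $x\in E_k$. This proves the inclusion.

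The second assertion follows from the inclusion and (ii). In particular $|E|=0$. By (iii) and compactness, every curve from $a$ to $b$ of length less than $3$ meets $E$, while $|a-b|=2$. So $E$ is not metrically removable, and Proposition~\ref{qc} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEx}\,{\rm(a)}]
List the triples $\tau$ as $\tau_1,\tau_2,\ldots$. Given $E_k$, apply Lemma~\ref{cut} with $F=E_k$ and $\tau=\tau_k$. Call the resulting constant $M_k$, and put $S_k=S$, $\delta_k=1/m_k$ and $E_{k+1}=F^*$, where $m=m_k$ is chosen as follows.

The set $W_k$ is covered by $O(m^{n-2})$ cubes of side $1/m$, so $\Hm^{n-1}_\infty(W_k)=O(1/m)$ as $m\to\infty$. The hypotheses on $\Phi$ give $\liminf_{m\to\infty}\Phi(M_km)/m=0$. Hence there are arbitrarily large $m_k$ for which (ii) holds and
\begin{equation}\label{Phi}
\Hm^{n-1}_\infty(W_k)\,\Phi(M_km_k)\le2^{-k}.
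\end{equation}
We take $m_k$ so large that the bound on $\delta_k$ holds and, if $k\ge2$, the set $[E_k]_{2\delta_k}$ is $\tau_{k-1}$-split.

Condition (i) follows from Lemma~\ref{cut}(a). For (iii), suppose that a curve from $a$ to $b$ of length less than $3$ avoids $E_{k+1}$. By induction it meets $E_k$, necessarily in $T$. Since $a\notin T$, it has a subcurve in $T$ from $\partial T$ to $E_k$, contrary to Lemma~\ref{cut}(c).

The set $E$ is $\tau_k$-split for every $k$, so it is totally disconnected. By Lemma~\ref{limit}, it has $\sigma$-finite $\Hm^{n-1}$ measure and $E^c$ is not quasiconvex.

Fix $v$. The projection of $W_k$ to $v^\perp$ has measure at most $\Hm^{n-1}_\infty(W_k)$. So almost every line $L$ parallel to $v$ meets only finitely many $W_k$, and lies in none of the countably many hyperplanes that carry the walls. If $W_k$ is the last one it meets, then $E\cap L\subset E_{k+1}$, so $\#(E\cap L)\le M_km_k$. If it meets none, then $E\cap L\subset E_1$, so $\#(E\cap L)\le2n$. By~\eqref{Phi},
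\[
\int_{v^\perp}\Phi(N_v(E,y))\,dy\le\Phi(2n)\,\Hm^{n-1}(E_1)+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEx}\,{\rm(b)}]
This time we cut only within the hyperplanes $H=\{x_i=h\}$, where $1\le i\le n$ and $h\in\sqrt2+\mathbb Q$. Identify each $H$ with $\R^{n-1}$, and list all pairs consisting of such a hyperplane and a triple $\tau$ for $\R^{n-1}$ as $(H_k,\tau_k)$.

Suppose that $E_k$ is given and, to simplify notation, that $H_k=\{x_n=h\}$. Since $h$ is irrational, there is a wall $F\subset\R^{n-1}$ such that $E_k\cap(\R^{n-1}\times I)=F\times I$ for all short intervals $I\ni h$. Apply Lemma~\ref{cut} to $F$ and $\tau_k$ with $d=n-1$, and put $S_k=S\times\{h\}$ and $\delta_k=1/m$. Take $m$ so large that (ii) and the bound on $\delta_k$ hold, that $|T|\le2^{-k}$, and, if $k\ge2$, that $[E_k]_{2\delta_k}\cap H_{k-1}$ is $\tau_{k-1}$-split. The last requirement can be met because these compact sets decrease, as $m\to\infty$, to $E_k\cap H_{k-1}$, which the previous step made $\tau_{k-1}$-split.

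Next choose a short compact interval $I\ni h$ with rational endpoints such that $|I|\le\delta_k$ and $|I|\,\Hm^{n-2}(F^*)\le2^{-k}$. Define the wall
\[
E_{k+1}=\bigl(E_k\setminus(\R^{n-1}\times\operatorname{int}I)\bigr)\cup(F^*\times I)\cup(T\times\partial I).
\]
Then $E_{k+1}\cap H_k=F^*\times\{h\}$ is $\tau_k$-split. The walls $E_k$ and $E_{k+1}$ agree outside $T\times I\subset[S_k]_{\delta_k}$, so (i) holds.

For (iii), suppose that a curve from $a$ to $b$ of length less than $3$ avoids $E_{k+1}$. It meets $E_k$ in $T\times I$, and it can enter $T\times I$ only through $\partial T\times I$. Thus it has a subcurve in $(T\setminus F^*)\times I$ from $\partial T\times I$ to $F\times I$. The projection of this subcurve to $\R^{n-1}$ contradicts Lemma~\ref{cut}(c).

We have $\Hm^{n-1}(E_{k+1}\setminus E_k)\le3\cdot2^{-k}$. By Lemma~\ref{limit}, $\Hm^{n-1}(E)<\infty$ and $E^c$ is not quasiconvex.

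Each compact set $E\cap H$ is $\tau$-split for all $\tau$, so it has topological dimension at most zero. By the sum theorem for closed sets~\cite[Chapter~II]{HW}, so does any finite union of these sets. Every point has arbitrarily small neighborhoods bounded by finitely many of the hyperplanes $H$. Therefore $E$ has dimension at most $1$. The dimension is not zero, by Theorem~\ref{thmH}.
\end{proof}

\section{Remarks and questions}\label{secRemarks}

In Theorems~\ref{thmH} and~\ref{thmMain} the measures need only be finite on bounded subsets of $E$. To see this, apply the theorems to the intersection of $E$ with a large ball.

Compact sets of zero area with quasiconvex complement are removable for holomorphic functions with bounded derivative~\cite[\S5]{KKR}. By Theorem~\ref{thmMain}, this class contains every totally disconnected compact set $K\subset\mathbb C$ with $\mu_v(K)<\infty$ for two independent directions. This extends~\cite[Corollary~5.2]{KKR}.

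A metrically removable planar set is totally disconnected~\cite[Lemma~3.2]{KKR}. So for planar sets with $\mu_v(E)<\infty$ in two independent directions, metric removability is \emph{equivalent} to total disconnectedness. For $n\ge3$ our condition is sufficient but not necessary. For instance, a Sierpi\'nski carpet of positive area lying in a plane of $\R^3$ is removable, since a nearly straight curve can cross that plane through a hole.

\begin{question}
For $n\ge3$, is there a geometric characterization of the metrically removable sets among the compact sets of finite $\Hm^{n-1}$ measure?
\end{question}

Theorem~\ref{thmMain} requires one set of $n$ directions that works for all components at once. This leaves the following open when $n\ge3$.

\begin{question}
Is $E\subset\R^n$ metrically removable whenever $\mathcal I^{n-1}(E)<\infty$ and each component of $E$ has $\mathcal I^{n-1}$ measure zero?
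\end{question}

\end{document}
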